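# Lepton Flavour Non-Universality in $B$ Meson Decays without Hadronic Input

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing determinations of the electron–muon differences of the $b\to s\ell^+\ell^-$ Wilson coefficients rely on form factors and on a description of the charm loop. We show that both can be dispensed with. We let all eight vector and axial-vector coefficients be complex and leave the hadronic matrix elements arbitrary. Decay distributions then depend on at most nine real combinations of the coefficients. Generically, all nine follow in closed form, up to a finite ambiguity, from the angular coefficients of $B\to K^*\mu^+\mu^-$ and $B\to K^*e^+e^-$ at one dilepton mass. We also derive the sharp range of every ratio $R_X$, and null tests and upper bounds that hold for any charm loop. For real coefficients, new physics in the muon sector cannot be told apart from new physics in the electron sector without hadronic input. The results are analytic and no new fit is presented.

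## 1 Introduction

The first LHCb measurement of $R_K=\mathcal B(B^+\to K^+\mu^+\mu^-)/\mathcal B(B^+\to K^+e^+e^-)$ lay $2.6\sigma$ below the Standard Model (SM) value [1]. Ghosh, Nardecchia and Renner [2] fitted New Physics (NP) Wilson Coefficients (WCs) to this and related data, one or two real coefficients at a time. Their Bayes factors mildly favoured NP in muons over NP in electrons. The deviation has since disappeared [3]. The electron–muon comparison now includes the angular distribution of $B\to K^*\ell^+\ell^-$ [4] and its rate at large dilepton mass [5], and the fits have become far more general [6–8]. The present question is how much non-universality can hide behind $R_K\simeq R_{K^*}\simeq1$. With complex WCs it can be large [9].

The answer has so far depended on QCD calculations, because hadronic effects cancel in universality ratios only when universality holds [10, 11]. Several works reduce this dependence. Hiller and Schmaltz [12] related the ratios for different final states, and Isidori et al. [13] described any ratio with hadronic nuisance parameters restricted to estimated ranges. Differences of angular coefficients were studied in [10, 14]. The observable $\widetilde M$ of Capdevila et al. [10] is free of the charm loop at leading order at large recoil, provided that the loop is transversity independent and NP enters only $C_9$. Closest to our aim, Mauri, Serra and Silva Coutinho [15] proposed a simultaneous amplitude fit of the two lepton modes. They found in pseudo-experiments that the WC differences are stable under changes of a truncated charm-loop parametrisation, with form factors constrained by theory.

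Here we solve the problem exactly, with no parametrisation of the charm loop, no heavy-quark expansion and no form factors. We use the general form of the amplitude employed by Das, Mandal and Sinha [16], who related the observables of a single lepton mode using one hadronic ratio. The symmetries of a single angular distribution were classified in [17]. Our new ingredient is that one combination of transversity amplitudes is produced only through a photon. It is common to the two leptons, the data identify it, and its interference with the other amplitudes fixes their relative electron–muon phase.

Section 2 sets out the framework, section 3 states the results, and section 4 discusses their scope. The proofs are in the appendices.

## 2 Effective Field Theory approach

We use

$$\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_iC_i\mathcal O_i,\qquad \mathcal O^\ell_{9\,(10)}=\frac{\alpha_{\rm em}}{4\pi}(\bar s\gamma_\alpha P_Lb)\big(\bar\ell\gamma^\alpha(\gamma_5)\ell\big),$$

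including the primed operators with $P_L\to P_R$. The WCs contain their SM parts and may be complex. Dipole and four-quark operators are arbitrary. Semileptonic scalar and tensor operators are omitted, as in [2]. We work at lowest order in QED, treat the $K^*$ as narrow, and consider observables that do not involve meson mixing.

Write $C_i^{\ell\pm}=C_i^\ell\pm C_i^{\ell\prime}$, and let $\Delta$ denote electron minus muon. We assume $C_{10}^{\mu\pm}\ne0$ and define, for $\sigma=\pm$,

$$\delta_\sigma=\frac{\Delta C_9^{\sigma}}{C_{10}^{\mu\sigma}},\qquad \rho_\sigma=\frac{C_{10}^{e\sigma}}{C_{10}^{\mu\sigma}},\qquad \omega=\arg\frac{C_{10}^{\mu-}}{C_{10}^{\mu+}}\ \ ({\rm mod}\ \pi).\tag{1}$$

These are nine real parameters. Universality means $\delta_\pm=0$ and $\rho_\pm=1$.

The transversity amplitudes of $\bar B\to\bar K^*\ell^+\ell^-$ have the form [16, 18]

$$\mathcal A_\lambda^{L,R}=\sqrt{\beta/2}\,(V_\lambda\mp A_\lambda),\qquad V_\lambda=C_9^{\ell\sigma}F_\lambda+H_\lambda,\qquad A_\lambda=C_{10}^{\ell\sigma}F_\lambda .\tag{2}$$

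Here $\beta=\sqrt{1-4m_\ell^2/q^2}$, with $\sigma=+$ for $\lambda=\perp$ and $\sigma=-$ for $\lambda=0,\parallel$. The real functions $F_\lambda(q^2)$ are the local form factors times kinematic factors. The complex functions $H_\lambda(q^2)$ collect everything that reaches the leptons through a photon, including the dipole terms, charm loops and resonances.

We assume only that $F$ and $H$ are independent of the lepton. The CP-conjugate decay has conjugated WCs, the same $F$, and an unrelated $\bar H$.

Table 1 lists the observables, which are the usual angular coefficients $J_i$ divided by powers of $\beta$. The lepton mass is thereby treated exactly. The $J_i$ are flavour tagged and need only a normalisation common to both leptons. In the plane $i,i'\in\{0,\parallel\}$, $S$ is a symmetric matrix and $b$, $k$ are vectors.

| Observable | In terms of angular coefficients |
|---|---|
| $S_{ii'}={\rm Re}(V_iV_{i'}^*+A_iA_{i'}^*)$ | $S_{00}=-J_{2c}/\beta^3$, $S_{\parallel\parallel}=(2J_{2s}-J_3)/\beta^3$, $S_{0\parallel}=\sqrt2J_4/\beta^3$ |
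| $T=\lvert V_\perp\rvert^2+\lvert A_\perp\rvert^2$ | $T=(2J_{2s}+J_3)/\beta^3$ |
| $b_i={\rm Re}(A_\perp V_i^*+V_\perp A_i^*)$ | $b_0=-J_5/(\sqrt2\beta^2)$, $b_\parallel=-J_{6s}/(2\beta^2)$ |
| $k_i={\rm Im}(V_\perp V_i^*+A_\perp A_i^*)$ | $k_0=-\sqrt2J_8/\beta^3$, $k_\parallel=J_9/\beta^3$ |
| $j={\rm Im}(A_0V_\parallel^*-A_\parallel V_0^*)$ | $j=-J_7/(\sqrt2\beta^2)$ |

*Table 1: The observables, defined for each lepton (appendix A.2).*

## 3 Results

### 3.1 Ratios of branching fractions

Let $R_X$ be the muon-to-electron ratio of rates for any hadronic final state $X$ and any $q^2$ range. Spins are summed, lepton angles are integrated and cuts are parity invariant. In this subsection only, lepton masses are neglected. Define

$$\Lambda_\pm^\sigma=\frac14\left[\sqrt{(1+|\rho_\sigma|)^2+|\delta_\sigma|^2}\pm\sqrt{(1-|\rho_\sigma|)^2+|\delta_\sigma|^2}\right]^2 .\tag{3}$$

**Theorem 1.** *For any hadronic matrix elements, with or without CP averaging,*

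$$\min_\sigma\Lambda_-^\sigma\le R_X^{-1}\le\max_\sigma\Lambda_+^\sigma .\tag{4}$$

*Equivalently, for at least one $\sigma$,*

$$|\delta_\sigma|^2R_X\ge(1-R_X)(1-|\rho_\sigma|^2R_X).\tag{5}$$

*The interval (4) cannot be narrowed without information on the matrix elements.*

A deviation from unity therefore gives a hadron-independent lower bound on non-universality. For $B\to K$ only $\sigma=+$ contributes, and $\rho_+=1$ gives $|\Delta C_9^+|\ge|C_{10}^+|\,|1-R_K|/\sqrt{R_K}$. With the values $R_K=0.745$ and $C_{10}=-4.41$ used in [2], this is $1.3$. Their best fits were $-1.6$ for NP in $C_9^\mu$ and $1.3$ for NP in $C_9^e$.

On the other hand, the interval (4) always contains 1. Without hadronic input, $R_X=1$ excludes no value of the WCs, and upper bounds need further observables.

### 3.2 Including the angular distribution of $B\to K^*\ell^+\ell^-$

Rotate the $(0,\parallel)$ plane to the basis

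$$n_1=(F_0,F_\parallel)/F_1,\qquad n_2=(-F_\parallel,F_0)/F_1,\qquad F_1=\sqrt{F_0^2+F_\parallel^2}.$$

Then $F_2=0$, so $A_2=0$ and

$$W\equiv V_2=H_2$$

is the same for both leptons. It is nonzero in the SM because the photon pole enters the longitudinal and transverse amplitudes differently. In general $|W|^2=S_{22}$, so a measured $\det S>0$ guarantees $W\ne0$.

Multiply all amplitudes of both leptons by one phase so that $W>0$, and write for each lepton

$$V_1=v+ip,\qquad A_1=u+i\alpha,\qquad V_\perp=s+i\gamma,\qquad A_\perp=\eta+it .\tag{6}$$

These amplitudes can be reconstructed in four steps.

**Step 1.** The direction $n_2$ solves

$$n_2^T\,\Delta S\,n_2=0 .\tag{7}$$

**Step 2.** In this basis,

$$W=\sqrt{S_{22}},\qquad v=\frac{S_{12}}W,\qquad \alpha=\frac jW,\qquad \eta=\frac{b_2}W,\qquad \gamma=\frac{k_2}W .\tag{8}$$

From these we form

$$m_1=S_{11}-v^2-\alpha^2,\quad m_\perp=T-\gamma^2-\eta^2,\quad x=b_1-\eta v-\gamma\alpha,\quad y=\gamma v-\eta\alpha-k_1 .\tag{9}$$

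**Step 3.** There are two cases.

(a) Suppose $C_{10}^{\ell-}/C_{10}^{\ell+}$ is real. This covers all real WCs, and all complex WCs without primed operators. Then $ut=\alpha\eta$, and $m_\perp u^2$ and $m_1t^2$ are, in one order or the other,

$$z_\pm=\tfrac12\left[x^2-2y\alpha\eta\pm|x|\sqrt{x^2-4\alpha\eta(y+\alpha\eta)}\right].\tag{10}$$

(b) For unrestricted WCs, repeat step 2 for the CP-conjugate decay, denoted by bars. With $K=x^2+m_\perp\alpha^2+m_1\eta^2-2y\alpha\eta$, solve

$$\begin{pmatrix}m_\perp&m_1&-2y\\ \bar m_\perp&\bar m_1&2\bar y\\ \eta^2-\bar\eta^2&\alpha^2-\bar\alpha^2&-2(\alpha\eta+\bar\alpha\bar\eta)\end{pmatrix}\begin{pmatrix}P\\Q\\I\end{pmatrix}=\begin{pmatrix}K\\ \bar K\\0\end{pmatrix}.\tag{11}$$

Then $u^2=P-\alpha^2$, $t^2=Q-\eta^2$ and $ut=\alpha\eta-I$.

**Step 4.** The remaining components are

$$p=\frac{m_1t+yu}{x},\qquad s=\frac{m_\perp u+yt}{x}.\tag{12}$$

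The parameters (1) are now given by

$$\delta_-=\frac{\Delta V_1}{A_1^\mu},\quad \rho_-=\frac{A_1^e}{A_1^\mu},\quad \delta_+=\frac{\Delta V_\perp}{A_\perp^\mu},\quad \rho_+=\frac{A_\perp^e}{A_\perp^\mu},\quad \omega=\arg\frac{A_1^\mu}{A_\perp^\mu}.\tag{13}$$

We call a value of $q^2$ *regular* if $F_1$, $F_\perp$, $W$, $x^\mu$ and $x^e$ are nonzero there. For real amplitudes $x=A_1V_\perp$.

**Theorem 2 (main result).** *At a regular $q^2$ with $\Delta S\neq0$, eqs. (7)–(13) determine all the parameters (1) from the angular coefficients alone, for arbitrary $F_\lambda$ and $H_\lambda$. In case (a) there are at most 32 solutions. In case (b) there are at most 8, provided that $\bar W\ne0$ and the matrix in (11) is invertible for both leptons. These two provisos fail only on a set of parameters of measure zero.*

The true solution must be the same at every $q^2$. This is a filter on the discrete solutions and a test of the operator basis.

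One ambiguity survives at all $q^2$. Reversing the signs of $(u,t,p,s)$ for both leptons sends $\delta_\sigma\to-\delta_\sigma^*$ and $\rho_\sigma\to\rho_\sigma^*$. Without primed operators, the sign of $F_1/F_\perp$ removes it. Also, the matrix in (11) is singular when CP is conserved, so case (b) is poorly conditioned near the SM. Case (a) does not use this matrix.

The result is especially simple when all amplitudes are real and $\det S^\mu\neq0$:

$$\rho_-^2=\frac{\det S^e}{\det S^\mu},\qquad \delta_-^2=-\frac{\det(S^e-S^\mu)}{\det S^\mu}.\tag{14}$$

In this limit the eigenvalues of $(S^\mu)^{-1}S^e$ are the $q^2$-independent numbers $\Lambda_\pm^-$ of (3). For real WCs, the corrections to (14) are quadratic in ${\rm Im}\,H$.

### 3.3 Testing universality

Current data are compatible with $\Delta S=0$, where step 1 gives no information. The next two theorems cover this situation.

First let the primed WCs vanish, so that $\delta_\pm=\delta$ and $\rho_\pm=\rho$. Put $r=F_1/F_\perp$ and

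$$D^\ell=b_2^\ell+\frac{i\,j^\ell}{r},\qquad E=\frac{\Delta S_{12}}{r}+i\,\Delta k_2 .$$

**Theorem 3.** *For complex $C_9^\ell$, $C_{10}^\ell$, arbitrary $H_\lambda$ and nonzero $F_1$, $F_\perp$,*

$$D^e=\rho\,D^\mu,\qquad E=\delta\,D^\mu .\tag{15}$$

*If the muon and electron observables agree at one $q^2$ with $\det S^\mu>0$, the WCs are universal. If $\det S^\mu>0$ and $b^\mu\ne0$, then, whether or not they agree,*

$$|\rho-1|\le L\sqrt{|\Delta b|^2+\frac{(\Delta j)^2}{r^2}},\qquad |\delta|\le L\sqrt{|\Delta k|^2+\frac{\|\Delta S\|^2}{r^2}},\tag{16}$$

*where*

$$L=\frac{\sqrt{{\rm tr}\,S^\mu}+|r|\sqrt{T^\mu}}{|b^\mu|\sqrt{S^\mu_{\min}}} .$$

*Here $S^\mu_{\min}$ is the smaller eigenvalue of $S^\mu$ and $\|\cdot\|$ is the operator norm.*

The null test needs no hadronic input, and the bounds (16) need only a range for $|r|$. The bounds are global. They therefore apply to the distant second solutions found in [2] and to the CP-violating solutions of [9].

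Because (15) is linear, it can be integrated over a bin of any width with any weight. For real WCs this gives, with CP-averaged observables,

$$\rho=\frac{\langle b_0^e-fb_\parallel^e\rangle}{\langle b_0^\mu-fb_\parallel^\mu\rangle},\qquad \delta=\frac{\langle g\,(\Delta S_{0\parallel}-f\Delta S_{\parallel\parallel})\rangle}{\langle b_0^\mu-fb_\parallel^\mu\rangle},\tag{17}$$

where $f=F_0/F_\parallel$ and $g=F_\perp/F_\parallel$ enter as event weights. This binned version requires two ratios of local form factors. The charm loop cancels exactly, whatever its size, phase and $q^2$ dependence.

With primed operators, two values of $q^2$ suffice for a null test.

**Theorem 4.** *Let all eight WCs be complex, and suppose that the muon and electron observables agree at two regular values of $q^2$. Then the WCs are universal, unless both of the following hold:*

*(i) $W$ has the same phase $\varphi$, modulo $\pi$, at the two points;*

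*(ii) ${\rm Re}(e^{-i\varphi}H_\perp)/F_\perp$ has the same value at the two points.*

The exception requires a large cancellation. For SM-like amplitudes, $H_\perp/F_\perp$ contains the photon pole $2m_bm_BC_7/q^2$, which changes by about ten units between 1 and 6 GeV$^2$.

### 3.4 Muon sector versus electron sector

Nothing beyond the parameters (1) can be measured without hadronic input.

**Theorem 5.** *Two sets of WCs with the same parameters (1) give identical distributions in every $b\to s\ell^+\ell^-$ decay, after a lepton-independent change of the hadronic matrix elements.*

Together, Theorems 2 and 5 say that generically exactly nine of the sixteen real parameters are accessible, up to discrete choices. For real WCs the count is four of eight.

This bears directly on the comparison made in [2]. Real NP shifts $(c_9,c_{10})$ in the muon coefficients give the same parameters (1) as the shifts

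$$-\kappa\,(c_9,c_{10}),\qquad \kappa=\frac{C_{10}^{\rm SM}}{C_{10}^{\rm SM}+c_{10}},\tag{18}$$

in the electron coefficients. With primed operators the same holds for each $\sigma$.

For $C_{10}$, local form factors break the degeneracy. Given $|F_1|$ and $|F_\perp|$, Theorem 2 yields $|C_{10}^{\ell\pm}|$ for each lepton, still for arbitrary $H$. For $C_9$ no local input helps, which is the familiar degeneracy between a universal shift and the charm loop (see e.g. [15]). Ref. [2] found a Bayes factor of $1:0.13$ between NP in $C_9^\mu$ and NP in $C_9^e$. Appendix B shows that this factor tends to $1:1$, whatever the data, as the prior on the constant part of the charm loop is widened.

## 4 Summary and conclusions

We have determined which combinations of the vector and axial-vector WCs can be measured without knowledge of the hadronic matrix elements, and have given closed formulae for all of them. The fit of [2] used one or two real coefficients and fixed the charm loop. The later methods of [10, 13, 15] restrict the charm loop, the form factors or the operators. Theorem 2 allows eight complex coefficients and arbitrary matrix elements, and Theorem 5 shows that its list of parameters is complete. Theorems 3 and 4 give conditions under which equal angular distributions imply universality, which Theorem 1 shows equal rates cannot do.

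The improvement is in the assumptions needed. We have not tightened the numerical limits of current global fits, and we expect fits with hadronic input to remain more precise with present data. The electron measurement of [4] is averaged over $1.1$–$6.0$ GeV$^2$ without the weights in (17), so our formulae cannot be applied to it as published.

Theorems 2 and 4 and the bounds (16) refer to fixed $q^2$. They call for narrow bins or for an electron counterpart of the muon amplitude measurement [19]. Eq. (17) can be used in wide bins. As in other analyses, the $K\pi$ S-wave must be separated and QED corrections [20] applied.

## A Details of the analysis

### A.1 $R_X$: proof of Theorem 1

For massless leptons, integration over the lepton angles removes the interference between the vector and axial lepton currents and gives both the same weight. Hence

$$\Gamma_\ell=\Big\|\sum_\sigma C_9^{\ell\sigma}F_\sigma+H\Big\|^2+\Big\|\sum_\sigma C_{10}^{\ell\sigma}F_\sigma\Big\|^2 .$$

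Here $F_+$ and $F_-$ are the matrix elements of the vector and axial quark currents. The norm is the sum over spins and dilepton polarisations and the integral over phase space. Parity gives $\langle F_+,F_-\rangle=0$.

Decompose $H=\sum_\sigma h_\sigma F_\sigma+H'$ with $H'$ orthogonal to both $F_\sigma$. Then

$$\Gamma_\ell=\sum_\sigma\|F_\sigma\|^2\left(|C_9^{\ell\sigma}+h_\sigma|^2+|C_{10}^{\ell\sigma}|^2\right)+\|H'\|^2 .\tag{19}$$

Let $\xi=(C_9^{\mu\sigma}+h_\sigma,\;C_{10}^{\mu\sigma})^T$. The bracket equals $\xi^\dagger\xi$ for muons and $\xi^\dagger M_\sigma\xi$ for electrons, where

$$M_\sigma=\begin{pmatrix}1&\delta_\sigma\\ \delta_\sigma^*&|\delta_\sigma|^2+|\rho_\sigma|^2\end{pmatrix}.$$

The characteristic polynomial of $M_\sigma$ is $(\Lambda-1)(\Lambda-|\rho_\sigma|^2)-|\delta_\sigma|^2\Lambda$, whose roots are (3). It is non-positive at $\Lambda=1$, so $\Lambda_-^\sigma\le1\le\Lambda_+^\sigma$.

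The electron-to-muon ratio of each term in (19) thus lies in the interval (4), and so does the ratio of the sums. The CP-conjugate decay has the same eigenvalues, so averaging preserves the bound. The two intervals $[\Lambda_-^\sigma,\Lambda_+^\sigma]$ overlap, so $R_X^{-1}$ lies in one of them. Non-positivity of the polynomial at $R_X^{-1}$ is (5).

For sharpness, keep one $\sigma$ and take $H'=0$ and $\bar h_\sigma=h_\sigma^*$. As $h_\sigma$ ranges over $\mathbb C$, $\xi$ takes every direction except $(1,0)$, which is reached as a limit. The ratio therefore comes arbitrarily close to both eigenvalues. ∎

### A.2 $B\to K^*\ell^+\ell^-$: proof of Theorem 2

Let $[\lambda\lambda']_\pm=\mathcal A_\lambda^L\mathcal A_{\lambda'}^{L*}\pm\mathcal A_\lambda^R\mathcal A_{\lambda'}^{R*}$. In the convention of [16, 18], the angular coefficients are

$$J_{2s}=\tfrac{\beta^2}4\big([\perp\perp]_++[\parallel\parallel]_+\big),\quad J_{2c}=-\beta^2[00]_+,\quad J_3=\tfrac{\beta^2}2\big([\perp\perp]_+-[\parallel\parallel]_+\big),$$

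$$J_4=\tfrac{\beta^2}{\sqrt2}{\rm Re}[0\parallel]_+,\quad J_5=\sqrt2\beta\,{\rm Re}[0\perp]_-,\quad J_{6s}=2\beta\,{\rm Re}[\parallel\perp]_-,$$

$$J_7=\sqrt2\beta\,{\rm Im}[0\parallel]_-,\quad J_8=\tfrac{\beta^2}{\sqrt2}{\rm Im}[0\perp]_+,\quad J_9=\beta^2\,{\rm Im}[\perp\parallel]_+ .$$

Eq. (2) gives

$$[\lambda\lambda']_+=\beta(V_\lambda V_{\lambda'}^*+A_\lambda A_{\lambda'}^*),\qquad [\lambda\lambda']_-=-\beta(V_\lambda A_{\lambda'}^*+A_\lambda V_{\lambda'}^*),$$

and table 1 follows.

**Steps 1 and 2.** The quantity $j$ is invariant under rotations of the $(0,\parallel)$ plane. Since $A_2=0$,

$$S_{22}=|W|^2,\quad S_{12}={\rm Re}(V_1W^*),\quad j={\rm Im}(A_1W^*),\quad b_2={\rm Re}(A_\perp W^*),\quad k_2={\rm Im}(V_\perp W^*).\tag{20}$$

This proves (7) and (8). A nonzero quadratic form in two variables has at most two null lines. Reversing both basis vectors does not affect (13), so step 1 leaves at most two choices.

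Inserting (6) into the other four observables gives

$$S_{11}=v^2+p^2+u^2+\alpha^2,\qquad T=s^2+\gamma^2+\eta^2+t^2,$$

$$b_1=\eta v+tp+su+\gamma\alpha,\qquad k_1=\gamma v-sp+tu-\eta\alpha .$$

The combinations (9) are therefore

$$m_1=u^2+p^2,\qquad m_\perp=s^2+t^2,\qquad x=us+pt,\qquad y=ps-ut .\tag{21}$$

Direct expansion yields $m_1m_\perp=x^2+y^2$ and

$$m_1t+yu=px,\qquad m_\perp u+yt=sx,\qquad m_\perp u^2+m_1t^2+2y\,ut=x^2 .\tag{22}$$

The first two identities prove (12). Since $x\neq0$, both $m_1$ and $m_\perp$ are positive.

**Step 3(a).** Define $P=|A_1|^2$, $Q=|A_\perp|^2$ and $I={\rm Im}(A_1A_\perp^*)$. By (6),

$$u^2=P-\alpha^2,\qquad t^2=Q-\eta^2,\qquad ut=\alpha\eta-I .\tag{23}$$

The $F_\lambda$ are real, so $I=0$ in case (a). By (22), the numbers $m_\perp u^2$ and $m_1t^2$ then have sum $x^2-2y\alpha\eta$ and product $(x^2+y^2)\alpha^2\eta^2$. This gives (10).

Each ordering fixes $(u,t)$ up to a common sign. There are at most four solutions per lepton, and at most $2\times4\times4=32$ in total.

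**Step 3(b).** Substituting (23) into the last identity of (22) gives the first row of (11). In the conjugate decay $\bar P=P$, $\bar Q=Q$ and $\bar I=-I$, which gives the second row.

The identity $u^2t^2=(ut)^2$, applied to both decays, reads

$$PQ-I^2=\eta^2P+\alpha^2Q-2\alpha\eta I=\bar\eta^2P+\bar\alpha^2Q+2\bar\alpha\bar\eta I .$$

The second equality is the third row. If the matrix is invertible, (23) fixes $(u,t)$ up to a common sign, leaving at most $2\times2\times2=8$ solutions. In both cases (13) follows from (2).

**Genericity.** The determinant is real analytic in the parameters on the connected set where $F_1,W,\bar W\ne0$. It is enough to find one point where it is nonzero. Put $\epsilon=e^{i\pi/4}$ and take

$$F_1=F_\perp=1,\quad \bar H=H,\quad W=H_\perp=C_{10}^\pm=\epsilon,\quad C_9^+=0,\quad H_1=-C_9^-=i/\sqrt2 .$$

After division by $\epsilon$, the amplitudes $(V_1,A_1,V_\perp,A_\perp)$ are $(0,1,1,1)$, and $(1+i,-i,1,-i)$ for the conjugate decay. The rows of the matrix are $(1,1,0)$, $(2,1,2)$ and $(1,-1,0)$, with determinant 4. ∎

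**Eq. (14).** For real amplitudes, let $N$ be the $2\times2$ matrix with columns $V_i^\mu$ and $A_i^\mu$. Then $S^\mu=NN^T$ and $S^e=NM_-N^T$. Eq. (14) follows from $\det M_-=\rho_-^2$ and $\det(M_--1)=-\delta_-^2$. For real WCs and complex $H$, both matrices acquire the additional term ${\rm Im}H_i\,{\rm Im}H_{i'}$.

### A.3 Proof of Theorem 3

Without primed operators, $A_1=rA_\perp$ and $\Delta V_1=r\,\Delta V_\perp$. Eq. (20) then gives

$$D^\ell=C_{10}^\ell F_\perp W^*,\qquad E=\Delta C_9\,F_\perp W^*,$$

which proves (15). We also have $|W|^2=S_{22}\ge S^\mu_{\min}>0$. Equal observables give $\Delta D=E=0$, and hence $\Delta C_{10}=\Delta C_9=0$.

For the bounds, apply the triangle inequality to the definition of $b$. Using $|V_0|^2+|V_\parallel|^2\le{\rm tr}\,S$, $|V_\perp|^2\le T$ and $|A_1|=|r||A_\perp|$, we find

$$|b^\mu|\le|A_\perp^\mu|\left(\sqrt{{\rm tr}\,S^\mu}+|r|\sqrt{T^\mu}\right).$$

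Thus $|D^\mu|=|A_\perp^\mu||W|\ge1/L$. Eq. (16) follows from (15), because $|\Delta b_2|\le|\Delta b|$, $|\Delta k_2|\le|\Delta k|$ and $|\Delta S_{12}|\le\|\Delta S\|$. ∎

To obtain (17), note that $U=V_0-fV_\parallel$ is lepton independent and $A_0-fA_\parallel=0$. For real WCs,

$$b_0^\ell-fb_\parallel^\ell=C_{10}^\ell F_\perp\,{\rm Re}\,U,\qquad \Delta S_{0\parallel}-f\Delta S_{\parallel\parallel}=\Delta C_9F_\parallel\,{\rm Re}\,U .$$

Both relations can be integrated over $q^2$ and averaged over the two conjugate decays.

### A.4 Proof of Theorem 4

By (20), at both points

$${\rm Re}(\Delta C_9^-W^*)={\rm Im}(\Delta C_{10}^-W^*)={\rm Re}(\Delta C_{10}^+W^*)={\rm Im}(\Delta C_9^+W^*)=0 .\tag{24}$$

If the phases of $W$ at the two points differ modulo $\pi$, all four differences vanish.

Otherwise, multiply all amplitudes by $e^{-i\varphi}$, so that $W$ is real at both points. Then $v,\alpha,\eta,\gamma$ are the same for the two leptons, and so are $m_1,m_\perp,x,y$.

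Put $\zeta_1=u-ip$ and $\zeta_\perp=s-it$. Eq. (21) becomes $|\zeta_\lambda|^2=m_\lambda$ and $\zeta_1^*\zeta_\perp=x+iy\neq0$. At each point, therefore, $\zeta_\lambda^e=e^{i\theta}\zeta_\lambda^\mu$ with one angle $\theta$ for both $\lambda$. From (2) we also have $\Delta\zeta_\lambda=F_\lambda d_\lambda$, with the $q^2$-independent constants

$$d_1={\rm Re}(e^{-i\varphi}\Delta C_{10}^-)-i\,{\rm Im}(e^{-i\varphi}\Delta C_9^-),\qquad d_\perp={\rm Re}(e^{-i\varphi}\Delta C_9^+)-i\,{\rm Im}(e^{-i\varphi}\Delta C_{10}^+).$$

If $d_1=d_\perp=0$, then (24) gives universality. If not, $e^{i\theta}\ne1$ at both points, and

$$\frac{\zeta_\lambda^\mu}{F_\lambda}=\frac{d_\lambda}{e^{i\theta}-1}=d_\lambda\left(-\tfrac12+i\tau\right),\qquad \tau\in\mathbb R .$$

The ratios ${\rm Re}\,\zeta_1^\mu/F_1$ and ${\rm Im}\,\zeta_\perp^\mu/F_\perp$ involve only $C_{10}^{\mu\pm}$, so they are equal at the two points. If $\tau$ differed between the points, this would force ${\rm Im}\,d_1={\rm Re}\,d_\perp=0$. That would give $x\propto{\rm Re}(d_1^*d_\perp)=0$, contradicting regularity.

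So $\tau$ is the same at both points, and so is

$${\rm Re}\,\zeta_\perp^\mu/F_\perp={\rm Re}\big[e^{-i\varphi}(C_9^{\mu+}+H_\perp/F_\perp)\big].$$

This is condition (ii). ∎

### A.5 Proof of Theorem 5

For real $\chi$, real nonzero $\kappa_\sigma$ and complex $c_\sigma$, transform the WCs of both leptons as

$$C_9^{\ell\sigma}\to e^{i\chi}\kappa_\sigma C_9^{\ell\sigma}+c_\sigma,\qquad C_{10}^{\ell\sigma}\to e^{i\chi}\kappa_\sigma C_{10}^{\ell\sigma}.\tag{25}$$

In the notation of appendix A.1, replace at the same time

$$F_\sigma\to F_\sigma/\kappa_\sigma,\qquad H\to e^{i\chi}H-\sum_\sigma c_\sigma F_\sigma/\kappa_\sigma ,$$

and transform $\bar H$ with $-\chi$ and $c_\sigma^*$. Each decay amplitude changes by an overall phase, also for massive leptons.

Now take two sets of WCs with the same parameters (1). Equality of $\omega$ allows $\chi$ and $\kappa_\pm$ to be chosen so that (25) matches their $C_{10}^{\mu\pm}$. The constants $c_\pm$ then match their $C_9^{\mu\pm}$. Eq. (25) preserves $\rho_\pm$ and $\delta_\pm$, so the electron coefficients match as well. ∎

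Eq. (18) is the case of (25) that maps the muon coefficients to their SM values.

## B Statistical procedure

Let $h$ parametrise a lepton-independent shift $H\to H+h(F_++F_-)$ in all channels, with a Gaussian prior $\pi$ of width $w$. Let $c$ be a real NP shift of $C_9$ in one sector, with an even prior $\pi_0$, such as the flat prior on $[-10,10]$ used in [2].

After marginalising the other nuisance parameters, the likelihood is a function $\mathcal L(h_\mu,h_e)$ of the total shifts in the two sectors. We have $(h_\mu,h_e)=(c+h,h)$ for NP in muons and $(h,c+h)$ for NP in electrons. The two evidences are

$$Z_\mu=\int\mathcal L\;\pi_0(h_\mu-h_e)\,\pi(h_e)\,dh_\mu dh_e,\qquad Z_e=\int\mathcal L\;\pi_0(h_\mu-h_e)\,\pi(h_\mu)\,dh_\mu dh_e .$$

They differ only in the argument of the hadronic prior. Suppose that $\int\mathcal L\,\pi_0\,dh_\mu dh_e$ is finite and nonzero, as it is when an absolute branching fraction is measured. By dominated convergence, $\sqrt{2\pi}\,w\,Z_\mu$ and $\sqrt{2\pi}\,w\,Z_e$ both tend to this integral as $w\to\infty$. Hence $Z_\mu/Z_e\to1$. The analysis of [2] corresponds to $w=0$.
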